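\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\sH{\mathcal{H}}
\newcommand\bn{\mathbf{n}}
\newcommand{\ls}{\langle}
\newcommand{\rs}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\later}[1]{\begin{proof}Deferred to Annex~\ref{#1}.\end{proof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{The optimal size of the basins of attraction in non-convex sparse spike estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
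\maketitle

\begin{abstract}
Off-the-grid spikes are often estimated by gradient descent on their amplitudes and positions. Under a restricted isometry property (RIP), Traonmilin and Aujol proved convergence from a ball whose radius shrinks with the number of spikes, the dimension and the dynamic range. We remove these three dependencies. For a class of non-negative kernels that includes the Gaussian and Fej\'er kernels, we then determine, up to a constant factor and for every radius, the RIP that guarantees a basin of attraction of that radius. For the Gaussian kernel of width $\sigma$, at fixed smoothness of the measurements, the optimal radius has order $\sigma\sqrt{\log(1/\gamma)}$ over the whole range $0<\gamma<1$ of RIP constants. For $m$ random Fourier measurements of well separated spikes, the radius is $\sigma\sqrt{\log m}+O(1)$ in probability.
\end{abstract}

\section{Introduction}

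\subsection{Context}

In super-resolution \cite{CFG} and in compressive clustering \cite{KTTG}, a sum $x_0$ of $k$ Dirac measures on $\bR^d$ is observed through $m$ linear measurements
\[
y=Ax_0+e\in\bC^m ,
\]
where $e$ is a noise. When $A$ has a restricted isometry property (RIP) for a kernel metric, the least squares fit among sums of $k$ separated Diracs is a stable estimate of $x_0$ \cite{GBKT}. This fit is a non-convex problem, and in practice it is computed by local descent. How accurate must the initialization be?

Traonmilin and Aujol \cite{TA} gave an explicit sufficient accuracy, by finding a ball on which the objective function is convex. In this article we determine the accuracy that is really needed under the RIP. It does not depend on the amplitudes, on $k$ or on $d$, and the corresponding ball can extend far outside the region of convexity.

\subsection{Parametrization of the model set}

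Let $\|\cdot\|$ be the Euclidean norm. For $\theta=(b,s)=(b_1,\dots,b_k,s_1,\dots,s_k)\in\bR^{k(d+1)}$, set
\[
\phi(\theta)=\sum_{i=1}^k b_i\delta_{s_i},\qquad g(\theta)=\|A\phi(\theta)-y\|^2 .
\]
Let $\Theta_{k,\epsilon}$ be the set of parameters with $\|s_i\|\le R$ and $\|s_i-s_j\|>\epsilon$ for $i\ne j$, and let $\Sigma_{k,\epsilon}=\phi(\Theta_{k,\epsilon})$. We assume $x_0\in\Sigma_{k,\epsilon}$. Throughout, $\theta^*=(a,t)$ is a minimizer of $g$ over $\Theta_{k,\epsilon}$ such that
\[
a_{\min}:=\min_i|a_i|>0,\qquad \ell:=\min\Big(\frac\epsilon4,\ R-\max_i\|t_i\|\Big)>0 .
\]
We also write $a_{\max}=\max_i|a_i|$.

\subsection{Basins of attraction of the gradient descent}

We study the plain iteration $\theta_{n+1}=\theta_n-\tau\nabla g(\theta_n)$, without projection or preconditioning.

\begin{definition}[Basin of attraction]
A set $\Lambda$ is a basin of attraction of $\theta^*$ if there is $\tau_0>0$ such that, for all $\tau\in(0,\tau_0]$ and all $\theta_0\in\Lambda$, the iterates converge to $\theta^*$ at a linear rate.
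\end{definition}

This asks for more than the definition of \cite{TA}, which requires no rate. Our negative results exhibit a spurious critical point, so they hold for both definitions. We write $\Lambda_\beta=\{\theta:\|\theta-\theta^*\|<\beta\}$.

\subsection{Related work}

The basin of \cite[Corollaries 3.1 and 3.2]{TA} was extended to general low-dimensional models in \cite{TAL}, where the radius for spikes still depends on the amplitudes. Linear rates, together with an upper bound on the size of strong basins for random Fourier measurements, are given in \cite{TABL}. We rely on the abstract of that article and do not compare with it term by term. Greedy initialization is analysed in \cite{BTAS}.

Other works treat regular Fourier sampling and modify the algorithm. Ferreira Da Costa and Chi \cite{FC} obtain an entrywise basin, independent of $k$, for a preconditioned descent with the Fej\'er kernel. They need a separation that grows like $\sqrt{a_{\max}/a_{\min}}$. For variable projection, Kalra, Ferreira Da Costa and Lee \cite{KFL} obtain a radius that carries the factor $a_{\min}^2/\|a\|^2$ in the case of one snapshot. Radii of convexity for general separable models are given in \cite{MFP}, and the landscape of the MUSIC function is studied in \cite{FL}. These settings differ from ours, and these results are not special cases of ours. To our knowledge, neither an amplitude-free radius nor a sharp RIP threshold was known for $g$.

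Several of our tools are borrowed. Replacing convexity by a lower bound on $\ls\nabla g(\theta),\theta-\theta^*\rs$ is standard in phase retrieval \cite{CLS}, and \cite{TAL} already restricts the Hessian to the direction $\theta-\theta^*$. Sharp RIP thresholds certified by counterexamples exist for low-rank recovery \cite{ZSL}. John \cite{John} showed that a near-isometry can only rotate slowly across scales, and logarithmic spirals are extremal for this problem \cite{GM}. Lemma~\ref{lem:rot} and Theorem~\ref{th:converse} adapt these two ideas. We also use decoupling by random selectors, see \cite[Chapter 8]{FR}.

\subsection{Contributions and organization of the paper}

Let $\gamma$ be the RIP constant, $\rho$ the profile of the kernel, $\sigma$ its width, and $\kappa$ a normalized bound on the second derivatives of the measurements. These are defined in Section~\ref{sec:grad}, which also contains our estimates of $\nabla g$. The size of the basin is governed by two quantities:
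\begin{equation}\label{eq:GammaS}
\Gamma(\beta)=\sqrt{\frac{\gamma}{1-\gamma}}\,\log\Big(1+\kappa\min\Big(1,\frac\beta\sigma\Big)\Big),
\qquad
S_\beta=\inf_{0<r<\beta}\frac{\sigma|\rho'(r)|}{\sqrt{1-\rho(r)^2}} .
\end{equation}
\begin{enumerate}
\item Under the hypotheses of \cite{TA}, Theorem~\ref{th:first} gives an explicit basin that contains theirs and does not depend on the amplitudes.
\item For regular non-negative kernels, small coherence and small noise, $\Lambda_\beta$ is a basin when $\Gamma(\beta)\le c_1S_\beta$ (Theorem~\ref{th:main}). It may contain a spurious critical point when $\Gamma(\beta)>C_1S_\beta$ (Theorem~\ref{th:converse}). The constants $c_1,C_1$ depend only on the shape of the kernel. This is our main result.
\item For random Fourier measurements, Theorem~\ref{th:fourier} gives the radius up to a bounded additive term.
\end{enumerate}
The basins are in Section~\ref{sec:basin} and the matching bounds in Section~\ref{sec:opt}. Section~\ref{sec:end} lists what remains open.

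\section{Control of the gradient}\label{sec:grad}

\subsection{Notations}

We regard $\bC^m$ as a real Euclidean space, so $\ls\cdot,\cdot\rs$ is the real part of the Hermitian product. The operator $A$ is determined by the map $\psi(t)=A\delta_t$, which is $\mathcal C^2$ on $\{\|t\|\le R\}$. The derivative along $v\in\bR^d$ is written $\partial_v$. Given $\theta=(b,s)$, we set
\[
r_j=\|s_j-t_j\|,\qquad \bn_j=\frac{s_j-t_j}{r_j},\qquad \pi_j=b_j\delta_{s_j}-a_j\delta_{t_j},\qquad \Delta_j^2=(b_j-a_j)^2+r_j^2 .
\]
If $r_j=0$, then $\bn_j$ is any unit vector.

Let $e^*=y-A\phi(\theta^*)$, so that $A\phi(\theta)-y=A\sum_j\pi_j-e^*$. Since $\theta^*$ is an interior minimizer and $a_j\neq0$,
\begin{equation}\label{eq:orth}
\|e^*\|\le\|e\|,\qquad \ls\psi(t_j),e^*\rs=\ls\partial_v\psi(t_j),e^*\rs=0\quad\text{for all }j,v .
\end{equation}

\subsection{Kernel, local dipoles and the RIP}

We fix a positive semi-definite kernel $h(s,t)=\rho(\|s-t\|)$, where $\rho$ is even and $\mathcal C^2$, $\rho(0)=1$ and $\rho''(0)=-\sigma^{-2}<0$. Setting $\ls\delta_s,\delta_t\rs_h=h(s,t)$ defines a Hilbert space $\sH$. By Bochner's theorem, $t\mapsto\delta_t$ is a $\mathcal C^1$ map into $\sH$, and
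\[
\|b\,\delta_t+\partial_v\delta_t\|_h^2=b^2+\|v\|^2/\sigma^2 .
\]

\begin{assumption}\label{as:A}
There are constants $\gamma\in(0,1)$, $\mu\geq0$ and $\kappa\ge3$ with the following properties.
\begin{itemize}
\item (RIP) $(1-\gamma)\|x\|_h^2\le\|Ax\|^2\le(1+\gamma)\|x\|_h^2$ for all $x\in\Sigma_{k,\epsilon/2}-\Sigma_{k,\epsilon/2}$.
\item (Coherence) $|\ls\nu,\nu'\rs_h|\le\mu\|\nu\|_h\|\nu'\|_h$ whenever $\nu$ and $\nu'$ have at most two atoms each, and their supports have diameter at most $\epsilon/2$ and are more than $\epsilon/2$ apart. Moreover $\bar\mu:=(k-1)\mu<1$.
\item (Curvature) $\sigma^2\|\partial_v\partial_{v'}\psi(t)\|\le\kappa$ for all $t$ and all unit vectors $v,v'$.
\end{itemize}
\end{assumption}

The first two items are the hypotheses used in \cite[Section 3]{TA}. The third one only names a constant: with the notation of \cite{TA}, it holds with $\kappa=\max(3,\sigma^2\sqrt m D_{A,R})$. We write $\lambda=\sqrt{(1-\gamma)(1-\bar\mu)}$.

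Dividing $\theta$, $y$ and all lengths by $\sigma$ preserves the gradient descent, with the same step. \emph{We therefore take $\sigma=1$ in the rest of this section and in the proofs}, and we write $\bar r=\min(r,1)$.

A \emph{local dipole at $i$} is an element $b\delta_p+b'\delta_q$ or $b\delta_p+\partial_v\delta_p$, with $p,q$ at distance less than $\ell$ from $t_i$. The next lemma is essentially contained in \cite[Section 2.3]{TA}.

\begin{lemma}\label{lem:dip}
Under Assumption~\ref{as:A}, let $\nu_i$ be a local dipole at $i$, for $i=1,\dots,k$. Then $\sum_i\nu_i$ satisfies the RIP inequalities, and
\begin{equation}\label{eq:frame}
\lambda^2\sum_i\|\nu_i\|_h^2\le\Big\|A\sum_i\nu_i\Big\|^2\le4\sum_i\|\nu_i\|_h^2 .
\end{equation}
With $\eta=2\gamma+\bar\mu$, every set of indices $I$ satisfies
\begin{equation}\label{eq:cross}
\Big|\Big\ls A\sum_{j\in I}\nu_j,A\sum_{i\notin I}\nu_i\Big\rs\Big|\le\eta\Big(\sum_{j\in I}\|\nu_j\|_h^2\Big)^{1/2}\Big(\sum_{i\notin I}\|\nu_i\|_h^2\Big)^{1/2}.
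\end{equation}
\end{lemma}
\later{an:2}

Our sharp results concern the following kernels.

\begin{assumption}[Regular kernel]\label{as:h}
The profile $\rho$ is $\mathcal C^4$, non-negative, and tends to $0$ at infinity. If $\rho'$ has no zero in $(0,\infty)$, then $r|\rho'(r)|$ is non-increasing for large $r$.
\end{assumption}

Examples are the Gaussian kernel, the Cauchy kernel $(1+r^2)^{-1}$ and, on the line, the Fej\'er kernel $(\sin r/r)^2$. From now on, $c$ and $C$ denote positive constants that depend only on the normalized profile and may change from line to line. Let $r_*\in(0,\infty]$ be the first positive zero of $\rho'$, that is, the radius of the main lobe. Set
\[
\kappa_0=\sigma^2\sqrt{\rho^{(4)}(0)},\qquad S(r)=\frac{|\rho'(r)|}{\sqrt{1-\rho(r)^2}},\qquad S(0)=1 .
\]

\begin{lemma}\label{lem:ker}
Under Assumption~\ref{as:h}, the following hold.
\begin{enumerate}
\item[(i)] $c\bar r^2\le1-\rho(r)\le\bar r^2$ and $r^2-Cr^4\le2(1-\rho(r))\le r^2$. Also $|\rho''|\le1$, and $\|\partial_v\partial_{v'}\delta_t\|_h\le\kappa_0$ for unit vectors $v,v'$.
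\item[(ii)] $S$ is continuous, $S\le1$ and $S^2\le3\rho$.
\item[(iii)] If $\pi=b\delta_s-a\delta_t$ and $r=\|s-t\|$, then $|b-a|+|a|\bar r\le C\|\pi\|_h$.
\item[(iv)] Let $\nu,\nu'$ be measures with at most two atoms, or local dipoles. Suppose that $f(s,t)$ and its unit directional derivatives of order at most one in each variable are bounded by $M$ when $s,t$ are within distance $1$ of the supports of $\nu,\nu'$. Then $|\iint f\,d\nu\,d\nu'|\le CM\|\nu\|_h\|\nu'\|_h$.
\end{enumerate}
\end{lemma}
\later{an:2}

Let $E(x,x')=\ls Ax,Ax'\rs-\ls x,x'\rs_h$. By polarization,
\begin{equation}\label{eq:polar}
|E(x,x')|\le\gamma\|x\|_h\|x'\|_h\quad\text{if the RIP inequalities hold on the span of }x,x' .
\end{equation}
The gradient of $g$ involves $E(\partial_{\bn_j}\delta_{s_j},\pi_j)$. Inequality~\eqref{eq:polar} does not apply to this term, because a tangent vector plus a dipole is in general not a limit of secants. The next lemma shows that the RIP still controls it, with only a logarithm of the curvature.

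\begin{lemma}[Rotation bound]\label{lem:rot}
Under Assumptions~\ref{as:A} and~\ref{as:h}, if $r_j<\ell$, then
\[
|E(\partial_{\bn_j}\delta_{s_j},\pi_j)|\le C\sqrt\gamma\,\log(2+\kappa\bar r_j)\,\|\pi_j\|_h .
\]
\end{lemma}
\later{an:2}

\subsection{Control of the gradient with a Lyapunov function}

For one spike and an exact isometry, $g=a^2+b^2-2ab\rho(r)$. This function is not convex beyond the inflection point of $\rho$, so a bound on the Hessian cannot reach the whole main lobe. We use a Lyapunov function instead.

Fix $\beta'<\min(r_*,\ell)$. Let $\chi$ be a smooth non-increasing function, equal to $3$ on $(-\infty,-\rho(\beta')/4]$ and to $1$ on $[0,\infty)$. For $r_j<r_*$, define
\begin{equation}\label{eq:V}
V_j(\theta)=\int_{a_j}^{b_j}(u-a_j)\,\chi(u/a_j)\,du+F(r_j),\qquad F(r)=\int_0^r\frac{2(1-\rho(u))}{|\rho'(u)|}\,du .
\end{equation}
The factor $\chi$ penalizes amplitudes of the wrong sign, which push a spike away from its target. We have $F'(0)=0$, and $F''=2+2(1-\rho)\rho''/\rho'^2$ tends to $1$ at $0$. Hence $V_j$ is $\mathcal C^2$, and
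\begin{equation}\label{eq:Vbounds}
\tfrac12(b_j-a_j)^2+F(r_j)\le V_j\le\tfrac32(b_j-a_j)^2+F(r_j).
\end{equation}

The next proposition does not assume the RIP. We write $\rho_j=\rho(r_j)$.

\begin{proposition}[Control of the gradient]\label{prop:grad}
Under Assumption~\ref{as:h}, let $\theta$ satisfy $\max_jr_j\le\beta'$, and let $w_1,\dots,w_k>0$. Suppose that \eqref{eq:cross} holds with some constant $\eta$ for all local dipoles, and that for all $j$
\begin{equation}\label{eq:self}
\begin{aligned}
|E(\delta_{s_j},\pi_j)|+|\ls\psi(s_j),e^*\rs|&\le\xi_0\|\pi_j\|_h,\\
|E(\partial_{\bn_j}\delta_{s_j},\pi_j)|+|\ls\partial_{\bn_j}\psi(s_j),e^*\rs|&\le\xi_1\|\pi_j\|_h .
\end{aligned}
\end{equation}
Suppose also that
\begin{equation}\label{eq:small}
\mathcal E:=\max_j\Big(\frac{6\xi_0}{\rho_j}+\frac{4\xi_1}{S(r_j)}\Big)+15\eta\max_{i\ne j}\sqrt{\frac{w_j}{w_i\,\rho_i\,S(r_j)^2}}\le\frac14 ,
\end{equation}
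where the last term is $0$ if $k=1$. Then
\[
\sum_jw_j\ls\nabla V_j(\theta),\nabla g(\theta)\rs\ge\frac14\sum_jw_j\rho_j\|\pi_j\|_h^2 .
\]
\end{proposition}
\later{an:2}

By Lemma~\ref{lem:ker}(iii), when the weights are bounded below, the right-hand side is at least a positive multiple of $\|\theta-\theta^*\|^2$. Convergence then follows from a standard argument.

\begin{lemma}\label{lem:descent}
Let $g$ and $W_1,\dots,W_p\ge0$ be $\mathcal C^2$ on an open set $O\ni\theta^*$, with $W_l(\theta^*)=0$. Let $L>0$ and suppose that $K=\{\theta\in O:\max_lW_l(\theta)\le L\}$ is compact. If there is $\varsigma>0$ such that $\ls\nabla W_l,\nabla g\rs\ge\varsigma\|\theta-\theta^*\|^2$ on $K$ for all $l$, then $K$ is a basin of attraction of $\theta^*$.
\end{lemma}
\later{an:2}

\section{Explicit basins of attraction}\label{sec:basin}

\subsection{A basin that does not depend on the amplitudes}

Our first result needs no additional hypothesis on the kernel, and all its constants are explicit.

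\begin{theorem}\label{th:first}
Under Assumption~\ref{as:A}, let
\[
\beta=\min\Big(\ell,\frac{\lambda\sigma}{\kappa}\Big)\qquad\text{and suppose}\qquad\|e\|\le\frac{\lambda^2a_{\min}}{5\kappa}.
\]
Then $\Lambda_\beta$ is a basin of attraction of $\theta^*$. More precisely, if $\theta_0\in\Lambda_\beta$ and $0<\tau\le\frac1{343}(1+a_{\max}/\sigma)^{-2}$, then
\[
\|\theta_n-\theta^*\|^2\le\Big(1-\frac{\tau\lambda^2}{7}\min\Big(1,\frac{a_{\min}^2}{\sigma^2}\Big)\Big)^n\|\theta_0-\theta^*\|^2 .
\]
\end{theorem}
\later{an:3}

\begin{remark}
Take $\kappa=\max(3,\sigma^2\sqrt mD_{A,R})$. The radii of \cite[Corollaries 3.1 and 3.2]{TA} are at most
\[
\frac{2\lambda}{d+1}\cdot\frac{a_{\min}}{\|a\|}\cdot\frac{\lambda\sigma}{\kappa},
\]
and the noise condition of \cite[Corollary 3.2]{TA} implies ours. The constraint $\beta\le\ell$ is needed in \cite{TA} as well, to keep the spikes separated and in the domain of $\psi$. Apart from this constraint, the gain is at least $(d+1)\|a\|/(2a_{\min})\ge(d+1)\sqrt k/2$.
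\end{remark}

\subsection{Basins that fill the main lobe}

The radius of Theorem~\ref{th:first} never exceeds $\sigma/\kappa$. When $\gamma$ is small, the basin is much larger. Recall $\Gamma(\beta)$ and $S_\beta$ from \eqref{eq:GammaS}.

\begin{theorem}\label{th:main}
Under Assumptions~\ref{as:A} and~\ref{as:h}, there is $c_1>0$, depending only on the normalized profile, with the following property. If $0<\beta\le c_1\ell$,
\begin{equation}\label{eq:crit}
\Gamma(\beta)\le c_1S_\beta\qquad\text{and}\qquad\bar\mu+\frac{\kappa\|e\|}{(1-\gamma)a_{\min}}\le c_1S_\beta^2 ,
\end{equation}
then $\Lambda_\beta$ is a basin of attraction of $\theta^*$.

If in addition $\sqrt k(\gamma+\bar\mu)\le c_\beta$, where $c_\beta>0$ depends only on the normalized profile and on $\beta/\sigma$, then the larger set $\{\theta:\max_j\Delta_j<\beta\}$ is a basin of attraction of $\theta^*$.
\end{theorem}
\later{an:3}

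Since $S_\beta>0$ for $\beta<r_*$, every radius below that of the main lobe is reached once the spikes are well separated and $\gamma$ and the noise are small. In the noiseless case the required $\gamma$ does not depend on the amplitudes.

\section{Optimality of the basins}\label{sec:opt}

\subsection{Optimality under the restricted isometry property}

A restriction $\beta=O(\epsilon)$ cannot be avoided. Indeed, for two spikes of equal amplitude, the set $\{b_1=b_2,\ s_1=s_2\}$ is invariant under the descent and lies at distance $\|t_1-t_2\|/\sqrt2$ from $\theta^*$. The first condition in \eqref{eq:crit} cannot be avoided either.

\begin{theorem}\label{th:converse}
Under Assumption~\ref{as:h}, there is $C_1$, depending only on the normalized profile, with the following property. Let $\gamma\in(0,1)$, $\kappa\ge\max(3,2\kappa_0)$ and $\beta>0$ satisfy
\[
\Gamma(\beta)>C_1S_\beta .
\]
For every $k\geq1$ and every large enough $\epsilon$, there is a noiseless problem, with finitely many measurements, such that:
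\begin{itemize}
\item Assumption~\ref{as:A} holds with these $\gamma$ and $\kappa$, with $\ell=\epsilon/4$, and with $\bar\mu\to0$ as $\epsilon\to\infty$;
\item $\Lambda_\beta$ contains a critical point of $g$ at which $g>0=g(\theta^*)$.
\end{itemize}
\end{theorem}
\later{an:4}

In particular the RIP alone guarantees no basin, because $\Gamma(\beta)\to\infty$ as $\kappa\to\infty$. Some smoothness constant has to appear in any result of this kind, and Theorems~\ref{th:main} and~\ref{th:converse} give its exact role.

\begin{corollary}[Gaussian kernel]\label{cor:gauss}
Let $\rho(r)=e^{-r^2/2\sigma^2}$, fix $\kappa\ge4$, and let $C_2$ be a large absolute constant. Let $\beta^*(\gamma)$ be the supremum of the $\beta$ such that $\Lambda_\beta$ is a basin for every noiseless problem with RIP constant $\gamma$, curvature $\kappa$ and $\ell\ge C_2(\beta+\sigma\sqrt{\log 2k})$. Then
\[
\beta^*(\gamma)\asymp\sigma\sqrt{\log(1/\gamma)}\qquad\text{for }0<\gamma<1,
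\]
with constants depending only on $\kappa$. As $\gamma\to0$,
\[
\beta^*(\gamma)^2/\sigma^2=\log(1/\gamma)+\log\log(1/\gamma)+O(1).
\]
\end{corollary}
\later{an:4}

\subsection{The radius for random Fourier measurements}

The operators of Theorem~\ref{th:converse} are adversarial. For the standard random operator, we can find the radius directly as a function of the number of measurements.

\begin{theorem}\label{th:fourier}
Fix $k$, $d$, $\sigma$ and non-zero amplitudes $a_1,\dots,a_k$. Let $\psi(t)=m^{-1/2}(e^{-\mathrm i\ls\omega_l,t\rs})_{l\le m}$, with independent frequencies $\omega_l\sim\mathcal N(0,\sigma^{-2}I_d)$. Let $R=\infty$ and $e=0$. Let the positions be deterministic, possibly depending on $m$, and separated by $\epsilon=8\sigma\sqrt{\log m}$.
\begin{enumerate}
\item[(i)] With probability tending to $1$, $\Lambda_\beta$ is a basin of attraction for $\beta=\sigma(\sqrt{\log m}-1)$.
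\item[(ii)] For every $p>0$ there is $N$ such that, for large $m$ and with probability at least $1-p$, $\Lambda_\beta$ contains a critical point other than $\theta^*$ for $\beta=\sigma(\sqrt{\log m}+N)$.
\end{enumerate}
\end{theorem}
\later{an:4}

\section{Towards a complete description of the basins?}\label{sec:end}

In the noiseless case, the dynamic range enters our step sizes and rates, but not the accuracy required from an initialization. The entrywise basin of Theorem~\ref{th:main} is a natural target for greedy methods such as that of \cite{BTAS}.

Several points are not settled here. The constants $c_1$ and $C_1$ do not match. The conditions on coherence and noise in \eqref{eq:crit}, and the extra condition for the entrywise basin, are only shown to be sufficient. The step and the rate are explicit only in Theorem~\ref{th:first}. That theorem is also the only one that covers kernels which change sign, such as the sinc kernel.

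\appendix
\section{Annex}

Recall that $\sigma=1$ and $\bar r=\min(r,1)$.

\subsection{Proofs for Section~\ref{sec:grad}}\label{an:2}

\begin{proof}[Proof of Lemma~\ref{lem:dip}]
Points within $\ell\le\epsilon/4$ of different $t_i$ are more than $\epsilon/2$ apart. So if all the $\nu_i$ are measures, their sum lies in $\Sigma_{k,\epsilon/2}-\Sigma_{k,\epsilon/2}$ and the coherence bound applies to each pair. Both bounds extend to all local dipoles, because difference quotients converge in $\sH$ and their images under $A$ converge in $\bC^m$.

Coherence gives $\big|\|\sum\nu_i\|_h^2-\sum\|\nu_i\|_h^2\big|\le\bar\mu\sum\|\nu_i\|_h^2$, and \eqref{eq:frame} follows. For \eqref{eq:cross}, let $x,x'$ be the two sums of dipoles and let $M$ be the product of the two square roots. By \eqref{eq:polar}, $|E(x,x')|\le\gamma(1+\bar\mu)M$. By coherence, $|\ls x,x'\rs_h|\le\mu\sqrt{|I|(k-|I|)}\,M\le\bar\mu M$.
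\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
(i) By Bochner's theorem, $\rho(\|u\|)=\mathbb E\cos\ls\omega,u\rs$ for an isotropic random vector $\omega$ with $\mathbb E\omega_1^2=1$ and $\mathbb E\omega_1^4=\kappa_0^2$. Together with $\rho\geq0$, this gives all the bounds except $1-\rho\ge c\bar r^2$. If $\rho(r)=1$ for some $r>0$, then $t\mapsto\delta_t$ is periodic, which contradicts $\rho\to0$. The remaining bound follows from this and from the behaviour of $\rho$ at $0$ and at infinity.

(ii) Continuity at $0$ follows from Taylor's formula. Let $s-t=r\bn$ with $\|\bn\|=1$. Bessel's inequality for $\delta_t$ and the orthonormal pair $\delta_s,\partial_\bn\delta_s$ gives $\rho^2+\rho'^2\le1$, so $S\le1$. Next, $0\le\rho(r-\rho'(r))\le\rho(r)-\rho'(r)^2/2$, which is Glaeser's inequality. If $\rho\le1/2$, it gives $S^2\le2\rho/(1-\rho^2)\le3\rho$. Otherwise $S^2\le1\le2\rho$.

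(iii) We have
\begin{equation}\label{eq:pinorm}
\|\pi\|_h^2=(b-a\rho)^2+a^2(1-\rho^2)=(b-a)^2+2ab(1-\rho).
\end{equation}
The first expression and (i) bound $|a|\bar r$. Then use $|b-a|\le|b-a\rho|+|a|(1-\rho)$.

(iv) For a function of one variable, $\int f\,d\pi=(b-a)f(s)+a(f(s)-f(t))$ and $|f(s)-f(t)|\le2M\bar r$. Apply (iii) in each variable in turn, and pass to the limit for derivatives of Diracs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rot}]
Drop the index $j$ and write $\pi=(b-a)\delta_s+ax$ with $x=\delta_s-\delta_t$. By \eqref{eq:polar}, $|E(\partial_\bn\delta_s,\delta_s)|\le\gamma$. By Lemma~\ref{lem:ker}(iii), it remains to prove for $r>0$ that
\begin{equation}\label{eq:rotgoal}
|E(\partial_\bn\delta_s,x)|\le C\sqrt\gamma\log(2+\kappa\bar r)\,\bar r .
\end{equation}
Let $q=\sqrt\gamma\,\bar r$, and let $x_u=(\delta_s-\delta_{s-u\bn})/u$ for $0<u\le q$.

Each of $qx_q$, $x$ and $x-qx_q$ is a difference of two Diracs on the segment $[t,s]$, with squared norm at most $2\bar r^2$. Applying the RIP to the three of them and expanding $E(x-qx_q,x-qx_q)$ gives $2q|E(x_q,x)|\le6\gamma\bar r^2$. Thus
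\[
|E(x_q,x)|\le3\sqrt\gamma\,\bar r .
\]

We now compare $x_q$ with $\partial_\bn\delta_s$. The element $x_u$ is the mean of $x_{u/2}$ and a translate of $x_{u/2}$. The images of these two under $A$ have squared norm at most $1+\gamma$. Since $u^2\le\gamma$, Lemma~\ref{lem:ker}(i) gives $\|Ax_u\|^2\ge1-C\gamma$. By the parallelogram identity,
\[
\|Ax_{u/2}-Ax_u\|^2\le1+\gamma-\|Ax_u\|^2\le C\gamma .
\]
Also $\|Ax_u-\partial_\bn\psi(s)\|\le\kappa u/2$. Halving $\lceil\log_2(2+\kappa\bar r)\rceil$ times, starting from $u=q$, we get
\[
\|Ax_q-\partial_\bn\psi(s)\|\le C\sqrt\gamma\log(2+\kappa\bar r).
\]
Finally $\|x_q-\partial_\bn\delta_s\|_h\le\kappa_0q/2\le C\sqrt\gamma$, and both $\|Ax\|$ and $\|x\|_h$ are at most $2\bar r$. The Cauchy--Schwarz inequality applied to the two terms of $E(\partial_\bn\delta_s-x_q,x)$ gives \eqref{eq:rotgoal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
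Set
\begin{align*}
\nu_j&=(b_j-a_j)\chi(b_j/a_j)\,\delta_{s_j}+b_jF'(r_j)\,\partial_{\bn_j}\delta_{s_j},\\
Q_j&=\rho_j(b_j-a_j)^2+|b_j|(|a_j|+|b_j|)(1-\rho_j).
\end{align*}
By the chain rule, $\frac12\ls\nabla V_j,\nabla g\rs=\ls A\nu_j,A\sum_i\pi_i-e^*\rs$.

\emph{One spike.} Drop the index $j$, assume $a>0$ by symmetry, and let $z=\sqrt{1-\rho}$. We have $\ls\delta_s,\pi\rs_h=b-a\rho=\rho(b-a)+bz^2$ and $\ls\partial_\bn\delta_s,\pi\rs_h=a|\rho'|$. Hence
\[
\ls\nu,\pi\rs_h=\chi(b/a)\big[\rho(b-a)^2+b(b-a)z^2\big]+2abz^2 .
\]
If $b\ge0$, this equals $Q$. If $b<0$, it equals $\chi Q-2a|b|z^2$. When $\chi=3$, this is at least $Q$. When $\chi<3$, we have $|b|\le a\rho/4$, so $2a|b|z^2\le\rho a^2/2\le Q/2$. In all cases
\begin{equation}\label{eq:diss}
\ls\nu,\pi\rs_h\ge Q/2 .
\end{equation}

Note that $F'\le2z/S$. By \eqref{eq:pinorm} and $S^2\le3\rho$,
\begin{equation}\label{eq:norms}
\|\pi\|_h^2\le\frac{2Q}\rho,\qquad\|\nu\|_h^2\le9(b-a)^2+\frac{4b^2z^2}{S^2}\le\frac{27Q}{S^2}.
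\end{equation}
In particular $|b-a|\,\|\pi\|_h\le2Q/\rho$. Again by \eqref{eq:pinorm}, $\|\pi\|_h\le\rho|b-a|+|b|z^2+\sqrt2az$. So $|b|z\|\pi\|_h\le(\frac12+\sqrt2)Q\le2Q$, and $|b|F'\|\pi\|_h\le4Q/S$. With \eqref{eq:self} and \eqref{eq:diss}, we obtain
\begin{equation}\label{eq:diag}
\ls A\nu_j,A\pi_j-e^*\rs\ge\Big(\frac12-\frac{6\xi_0}{\rho_j}-\frac{4\xi_1}{S(r_j)}\Big)Q_j .
\end{equation}

\emph{Interactions.} Let $I$ be a uniformly random subset of $\{1,\dots,k\}$. Then
\[
\sum_{i\ne j}w_j\ls A\nu_j,A\pi_i\rs=4\,\mathbb E\Big\ls A\sum_{j\in I}w_j\nu_j,A\sum_{i\notin I}\pi_i\Big\rs .
\]
Let $M$ be the second maximum in \eqref{eq:small}. For $i\neq j$, \eqref{eq:norms} gives $w_j^2\|\nu_j\|_h^2\|\pi_i\|_h^2\le54M^2(w_jQ_j)(w_iQ_i)$. By \eqref{eq:cross}, the scalar product inside the expectation is bounded in absolute value by
\[
\sqrt{54}\,\eta M\Big(\sum_{j\in I}w_jQ_j\sum_{i\notin I}w_iQ_i\Big)^{1/2}\le\frac{\sqrt{54}}2\eta M\sum_jw_jQ_j .
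\]
Since $2\sqrt{54}\le15$, adding \eqref{eq:diag} with weights $w_j$ yields
\[
\frac12\sum_jw_j\ls\nabla V_j,\nabla g\rs\ge\Big(\frac12-\mathcal E\Big)\sum_jw_jQ_j .
\]
We conclude with $\mathcal E\le1/4$ and \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
The gradients of $g$ and $W_l$ vanish at $\theta^*$. So there is $M$ with $\|\nabla g\|\le M\|\theta-\theta^*\|$ and $W_l\le M\|\theta-\theta^*\|^2$ on $K$. For small $\tau$, every step from $K$ stays in a fixed compact subset of $O$, on which the Hessians of the $W_l$ are bounded. Taylor's formula then gives, for small $\tau$ and all $\theta\in K$,
\[
0\le W_l(\theta-\tau\nabla g(\theta))\le W_l(\theta)-\frac{\varsigma\tau}2\|\theta-\theta^*\|^2\le\Big(1-\frac{\varsigma\tau}{2M}\Big)W_l(\theta).
\]
Thus $K$ is invariant, $W_l(\theta_n)$ decreases geometrically, and $\frac{\varsigma\tau}2\|\theta_n-\theta^*\|^2\le W_l(\theta_n)$.
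\end{proof}

\subsection{Proofs for Section~\ref{sec:basin}}\label{an:3}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Let $\theta\in\Lambda_\beta$ and $u_i=s_i-t_i$. Let $J$ be the Jacobian of $A\phi$ at $\theta$. Define
\[
P=A\sum_i\pi_i,\qquad Z=\sum_i\big[(b_i-a_i)\psi(s_i)+a_i\partial_{u_i}\psi(s_i)\big],\qquad T=J(\theta-\theta^*),
\]
so that $T=Z+\sum_i(b_i-a_i)\partial_{u_i}\psi(s_i)$. Let $N_1=\|b-a\|$, $N_2^2=\sum_ia_i^2r_i^2$ and $N^2=N_1^2+N_2^2$. By \eqref{eq:frame}, $\|Z\|\ge\lambda N$.

Since $(\sum r_i^2)^{1/2}\le\lambda/\kappa\le\lambda/3$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
\|P-Z\|\le\frac\kappa2\sum_i|a_i|r_i^2\le\frac\lambda2N_2,\qquad\|T-Z\|\le\sqrt2\sum_i|b_i-a_i|r_i\le\frac\lambda2N_1 .
\]
The sum of these two errors is at most $\|Z\|/\sqrt2$. Therefore
\[
\ls T,P\rs=\tfrac14\big(\|T+P\|^2-\|T-P\|^2\big)\ge\big(1-\tfrac1{\sqrt2}\big)\|Z\|^2 .
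\]

By \eqref{eq:orth}, $|\ls\psi(s_i),e^*\rs|\le\kappa\|e\|r_i^2/2$ and $|\ls\partial_v\psi(s_i),e^*\rs|\le\kappa\|e\|r_i\|v\|$. Using $\kappa\|e\|\le\lambda^2|a_i|/5$ and $r_i\le1/3$,
\[
|\ls T,e^*\rs|\le\kappa\|e\|\sum_i\big(\tfrac32|b_i-a_i|+|a_i|\big)r_i^2\le\frac{\lambda^2}5\big(\tfrac12N_1N_2+N_2^2\big)\le\frac{17}{80}\|Z\|^2 .
\]
As $1-\frac1{\sqrt2}-\frac{17}{80}>\frac1{14}$, we get $\ls\nabla g(\theta),\theta-\theta^*\rs=2\ls T,P-e^*\rs\ge\|Z\|^2/7$.

Let $M=1+a_{\max}$. We have $\|P\|\le\frac32\|Z\|$, and $\|J\|\le2M$ by \eqref{eq:frame}. Moreover
\[
\|J^Te^*\|^2\le\kappa^2\|e\|^2\sum_ir_i^2\big(r_i^2/4+b_i^2\big)\le M^2\|Z\|^2/25 .
\]
Hence $\|\nabla g(\theta)\|=2\|J^T(P-e^*)\|\le7M\|Z\|$. For $\tau\le1/(343M^2)$,
\[
\|\theta-\tau\nabla g(\theta)-\theta^*\|^2\le\|\theta-\theta^*\|^2-\frac\tau7\|Z\|^2 .
\]
So the iterates stay in $\Lambda_\beta$. The rate follows from $\|Z\|^2\ge\lambda^2\min(1,a_{\min}^2)\|\theta-\theta^*\|^2$.
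\end{proof}

For Theorem~\ref{th:main}, we first locate the sublevel sets of the $V_j$.

\begin{lemma}\label{lem:level}
Under Assumption~\ref{as:h}, there is $C_0$ such that the following hold for all $0<\beta<r_*$, with $L=F(\beta)+C_0\bar\beta^2$.
\begin{enumerate}
\item[(i)] If $\sum_{j\in I}\Delta_j^2\le\beta^2$, then $\sum_{j\in I}\big[\frac32(b_j-a_j)^2+F(r_j)\big]\le L$.
\item[(ii)] There is $\beta'<r_*$ with $F(\beta')=L+\bar\beta^2$. It satisfies $\beta'\le C\beta$, and $S\ge cS_\beta$ on $[0,\beta']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $r_*<\infty$ or $\beta\le1$, so that $\beta\le C\bar\beta$. At most one $r_j$ exceeds $\beta/\sqrt2$, and for this index $F(r_j)\le F(\beta)$. The other indices satisfy $F(r_j)\le Cr_j^2$. The claim follows.

Suppose now that $r_*=\infty$ and $\beta>1$. The function $f(x)=F(\sqrt x)$ has derivative $f'(r^2)=(1-\rho(r))/(r|\rho'(r)|)$. This derivative is continuous on $[0,\infty)$ and eventually non-decreasing. It is unbounded because $\rho'$ is integrable. Define $\tilde f$ by $\tilde f(0)=0$ and $\tilde f'(x)=\max(\frac32,\max_{[0,x]}f')$. Then $\tilde f'=f'$ for large $x$, so $\tilde f\le f+C$. Since $\tilde f$ is convex and vanishes at $0$, it is superadditive. The sum in (i) is thus at most $\tilde f(\beta^2)\le F(\beta)+C$.

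(ii) On $[\beta,r_*)$, Lemma~\ref{lem:ker} gives
\[
F'\ge\sqrt{2(1-\rho)}\ge c\bar\beta,\qquad\big|(\log|\rho'|)'\big|\le\frac1{|\rho'|}\le\frac{CF'}{\bar\beta^2}.
\]
Let $r\in[\beta,r_*)$ satisfy $F(r)\le F(\beta)+(C_0+1)\bar\beta^2$. Integrating the two inequalities gives $r\le\beta+C\bar\beta$ and $|\rho'(r)|\ge c|\rho'(\beta)|$. So such $r$ cannot approach $r_*$, and $\beta'$ exists. For such $r$ we also have $1-\rho(r)^2\le C\bar\beta^2\le C(1-\rho(\beta)^2)$, hence $S(r)\ge cS(\beta)\ge cS_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition \eqref{eq:crit} forces $S_\beta>0$, so $\beta<r_*$. Let $c_2\le1$ be a small constant, fixed below, and take $c_1\le c_2/10$.

\emph{Case $\sqrt\gamma>c_2S_\beta$.} Then \eqref{eq:crit} gives $\log(1+\kappa\bar\beta)\le\sqrt{1-\gamma}/10$ and $\lambda^2\ge(1-\gamma)/2$. Hence $\kappa\bar\beta\le\lambda$, so $\beta=\bar\beta\le\lambda/\kappa$. Also $\kappa\|e\|\le\lambda^2a_{\min}/5$. Theorem~\ref{th:first} applies.

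\emph{Case $\sqrt\gamma\le c_2S_\beta$.} Take $L$ and $\beta'$ from Lemma~\ref{lem:level}. We have $\beta'<\ell$ if $c_1$ is small, and we define the $V_j$ with this $\beta'$. Suppose $\max_jr_j\le\beta'$. Then $S(r_j)\ge cS_\beta$ and $\rho_j\ge cS_\beta^2$. By \eqref{eq:orth},
\[
|\ls\psi(s_j),e^*\rs|\le2\bar r_j\|e\|,\qquad|\ls\partial_{\bn_j}\psi(s_j),e^*\rs|\le\min(\kappa r_j,2\sqrt2)\|e\|\le\kappa\bar r_j\|e\| .
\]
Moreover $\bar r_j\le C\|\pi_j\|_h/a_{\min}$. By \eqref{eq:polar}, Lemma~\ref{lem:rot} and Lemma~\ref{lem:dip}, the bounds \eqref{eq:self} and \eqref{eq:cross} hold with
\[
\xi_0=\gamma+\frac{C\|e\|}{a_{\min}},\qquad\xi_1=C\Big(\sqrt\gamma+\Gamma(\beta)+\frac{\kappa\|e\|}{a_{\min}}\Big),\qquad\eta=2\gamma+\bar\mu .
\]
Therefore
\begin{equation}\label{eq:Efinal}
\mathcal E\le Cc_2+C\,\frac{\gamma+\bar\mu}{S_\beta^2}\sqrt{\frac{\max_jw_j}{\min_jw_j}} .
\end{equation}
We have $\gamma+\bar\mu\le2c_2S_\beta^2$. Fix $c_2$ so that the right-hand side of \eqref{eq:Efinal} is at most $1/8$ for equal weights.

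Let $O=\{\max_jr_j<\min(r_*,\ell)\}$ and $W=\sum_jV_j$. By \eqref{eq:Vbounds} and Lemma~\ref{lem:level}, the set $\{\theta\in O:W\le L\}$ is compact, contains $\Lambda_\beta$, and lies in $\{\max_jr_j\le\beta'\}$. Proposition~\ref{prop:grad} and Lemma~\ref{lem:descent} show that it is a basin.

\emph{Entrywise basin.} If $c_\beta\le c_2^2S_\beta^2$, we are in the second case. For $l=1,\dots,k$, let
\[
W_l=V_l+\frac{\bar\beta^2}{kL}\sum_jV_j .
\]
If $\max_j\Delta_j<\beta$, then each $V_j\le L$, so each $W_l\le L+\bar\beta^2$. The set $\{\theta\in O:\max_lW_l\le L+\bar\beta^2\}$ is compact and lies in $\{\max_jr_j\le\beta'\}$. The weights of $W_l$ have ratio at most $k(1+L/\bar\beta^2)$. By \eqref{eq:Efinal}, $\mathcal E\le1/4$ if $c_\beta$ is small enough. We conclude as before.
\end{proof}

\subsection{Proofs for Section~\ref{sec:opt}}\label{an:4}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
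We twist the isometric map $t\mapsto\delta_t\in\sH$ along a logarithmic spiral, until one tangent space becomes orthogonal to the residual. Let $x=\kappa\bar\beta$. Steps 1 to 5 assume $\gamma\le1/2$.

\emph{Step 1: the map.} Fix $c_0\in(0,1/2]$ with $S\ge1/2$ on $[0,c_0]$. Choose $r\in(0,\beta)$ with $\Gamma(\beta)>C_1S(r)$. If $r<c_0\bar\beta$, replace it by $c_0\bar\beta$. Then
\[
c_0\bar\beta\le r<\beta,\qquad S(r)\le2\Gamma(\beta)/C_1 .
\]
We also have $x\ge c_0$. This is clear if $\beta\ge c_0$, and otherwise $x\ge\Gamma(\beta)\ge C_1/2$. Set
\[
T=\log(3+x)\geq1,\qquad L=c_0\sqrt\gamma\,\bar\beta<r .
\]
Then $e^T\le4x/c_0$ and $\Gamma(\beta)\le\sqrt{2\gamma}\,T$.

Fix a unit vector $\bn$ and let $p=r\bn$. In $\sH$ we can write
\[
\delta_0=\rho(r)\delta_p+\rho'(r)\partial_\bn\delta_p+z\zeta,
\]
where $z\ge0$ and $\zeta$ is a unit vector orthogonal to $\delta_p$ and to all the $\partial_v\delta_p$. (If $z=0$, such a vector exists because $\rho\to0$ makes $\sH$ infinite-dimensional.) Choose $\vartheta_0\in[-\frac\pi2,\frac\pi2]$ with $\sin\vartheta_0=-\rho'(r)/\sqrt{1-\rho(r)^2}$. Then
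\begin{equation}\label{eq:angle}
\rho'(r)\cos\vartheta_0+z\sin\vartheta_0=0,\qquad|\vartheta_0|\le2S(r).
\end{equation}
Let $\chi_0$ be a fixed smooth function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $u\in\bR^d$, set
\[
\vartheta(u)=\vartheta_0\,\chi_0\big(T^{-1}\log(L/\|u\|)\big).
\]
This smooth function equals $\vartheta_0$ for $\|u\|\le Le^{-T}$ and vanishes for $\|u\|\ge L$. It satisfies
\[
\|u\|\,\|\nabla\vartheta(u)\|+\|u\|^2\|\nabla^2\vartheta(u)\|_{op}\le C|\vartheta_0|/T\le\varsigma:=C\sqrt\gamma/C_1 .
\]
We take $C_1$ large, so that $\varsigma\le1$. Identify the plane spanned by $\partial_\bn\delta_p$ and $\zeta$ with $\bC$, these vectors being $1$ and $\mathrm i$. Let $Z(u)$ be the projection of $\delta_{p+u}$ on this plane. Then $Z(0)=0$, $|Z|\le1$, $Z$ is $1$-Lipschitz, and $\|\nabla\im Z(u)\|\le\kappa_0\|u\|$. Define
\[
\psi(p+u)=\delta_{p+u}+(e^{\mathrm i\vartheta(u)}-1)Z(u)\in\sH .
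\]
This is $\delta_{p+u}$ rotated by the angle $\vartheta(u)$, so it has norm $1$. Let $A$ be the associated $\sH$-valued operator.

\emph{Step 2: curvature.} A second derivative of $\psi$ is the rotated second derivative of $\delta_{p+u}$, plus terms containing derivatives of $\vartheta$. These terms vanish for $\|u\|<Le^{-T}$. Elsewhere their norm is at most
\[
\frac{3\varsigma+\varsigma^2}{\|u\|}\le\frac{4\varsigma e^T}L\le\frac{C\kappa}{C_1}.
\]
For large $C_1$, the curvature is at most $\kappa_0+\kappa/4\le3\kappa/4$.

\emph{Step 3: RIP for two atoms.} Let $\|u\|\le\|v\|$ and $\varphi=\vartheta(u)-\vartheta(v)$. Set
\[
D=\ls\psi(p+u),\psi(p+v)\rs_h-\rho(\|u-v\|)=\operatorname{Re}\big[(e^{\mathrm i\varphi}-1)Z(u)\overline{Z(v)}\big].
\]
We have $D=0$ unless $0<\|u\|<L$, and in that case $|\varphi|\le\varsigma\log(\min(\|v\|,L)/\|u\|)$. From $\log q\le q$ and $\log q\le(q-1)/\sqrt q$ for $q\ge1$, we get
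\[
\|u\|\,|\varphi|\le\varsigma L,\qquad\sqrt{\|u\|\|v\|}\,|\varphi|\le\varsigma\|u-v\| .
\]
It follows that $\|u\|\|v\||\varphi|\le2\varsigma L\|u-v\|$. To see this, use the second bound if $\|v\|\le2L$. Otherwise use the first one and $\|v\|\le2\|u-v\|$. Next,
\[
\big|\im\big(Z(u)\overline{Z(v)}\big)\big|\le|\im Z(u)|\,|Z(v)-Z(u)|+|Z(u)|\,|\im(Z(v)-Z(u))|\le2\kappa_0\|u\|\|v\|\|u-v\| .
\]
Hence
\[
|D|\le\tfrac12\varphi^2\|u\|\|v\|+2\kappa_0|\varphi|\|u\|\|v\|\|u-v\|\le\big(\tfrac12\varsigma^2+4\kappa_0\varsigma L\big)\|u-v\|^2 .
\]
We also have $|D|\le|\varphi|\|u\|\le\varsigma L$. Since $L\le\sqrt\gamma$, Lemma~\ref{lem:ker}(i) gives $|D|\le\frac\gamma2(1-\rho(\|u-v\|))$ for large $C_1$. For $\pi=b\delta_{p+u}+b'\delta_{p+v}$ we have $\|\pi\|_h^2\ge(1-\rho)(b^2+b'^2)$, so
\begin{equation}\label{eq:rip2}
\big|\|A\pi\|_h^2-\|\pi\|_h^2\big|=2|bb'D|\le\tfrac\gamma2\|\pi\|_h^2 .
\end{equation}

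\emph{Step 4: the critical point.} Put $t_i=2(i-1)\epsilon\bn$ and $R=2k\epsilon$. Take non-zero amplitudes with $a_1^2+r^2<\beta^2$, and let $y=A\phi(\theta^*)$. Let $\hat\theta\in\Lambda_\beta$ be obtained from $\theta^*$ by replacing $(a_1,0)$ with $(a_1\rho(r),p)$. Since $\psi(0)=\delta_0$ and $\psi(p)=\delta_p$, the residual at $\hat\theta$ is
\[
-a_1\big(\rho'(r)\partial_\bn\delta_p+z\zeta\big)\ne0 .
\]
Let $f$ be the unit vector in this direction. It is orthogonal to $\psi(p)$, and to $\partial_v\psi(p)=\partial_v\delta_p$ for $v\perp\bn$. By \eqref{eq:angle}, it is also orthogonal to $\partial_\bn\psi(p)=\cos\vartheta_0\,\partial_\bn\delta_p+\sin\vartheta_0\,\zeta$.

Let $\chi_1$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Replace $\psi(s)$ by
\[
\psi(s)-\sum_{i\ge2}\chi_1(s-t_i)\ls\delta_s,f\rs_h\,f .
\]
For large $\epsilon$, this leaves $\psi$ unchanged near $0$ and $p$, and makes it orthogonal to $f$ near $t_2,\dots,t_k$. The residual is unchanged, so $\nabla g(\hat\theta)=0$.

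\emph{Step 5: $k$ spikes and finitely many measurements.} Since $\rho\to0$ and $\rho'''$ is bounded, $\rho'$ and $\rho''$ tend to $0$ at infinity. So $\delta_s$ and its derivatives of order at most $2$ tend weakly to $0$ in $\sH$ as $\|s\|\to\infty$. The correction of Step 4 therefore tends to $0$ in $\mathcal C^2$ as $\epsilon\to\infty$. For large $\epsilon$ the curvature is at most $\kappa$, and by Lemma~\ref{lem:ker}(iii), \eqref{eq:rip2} holds with $\gamma/2+o(1)$.

Let $x_1,x_2\in\Sigma_{k,\epsilon/2}$. Pair an atom of $x_1$ with an atom of $x_2$ when they are within $\epsilon/4$. Each atom has at most one partner. Thus $x_1-x_2=\sum_i\nu_i$, with at most $2k$ terms, each having at most two atoms, and with supports more than $\epsilon/4$ apart. By the decay above and Lemma~\ref{lem:ker}(iv), uniformly for $i\ne j$,
\[
|\ls\nu_i,\nu_j\rs_h|+|\ls A\nu_i,A\nu_j\rs_h|=o(1)\|\nu_i\|_h\|\nu_j\|_h .
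\]
Hence $A$ has the RIP with constant $\gamma/2+o(1)$. The same estimate gives $\bar\mu=o(1)$.

Now fix a large $\epsilon$. By this decomposition and Lemma~\ref{lem:ker}(iii), the images of the secants of norm $1$ lie in a multiple of the closed convex hull of the compact set $\{\pm\psi(s),\partial_v\psi(s):\|s\|\le R,\|v\|\le1\}$. They form a relatively compact set. So there is a finite-dimensional subspace containing $f$ such that projecting $\psi$ on it keeps the RIP constant below $\gamma$. This projection does not increase the curvature. It fixes the residual, so $\hat\theta$ remains critical.

\emph{Step 6: the case $\gamma>1/2$.} Let $C_1'$ be the constant obtained for $\gamma\le1/2$, and let $q=\sqrt{2(1-\gamma)}<1$. We have $\Gamma(\beta)\le\sqrt2x/q$. By concavity and $S_\beta\le1$,
\[
\log(1+x/q)>\log\big(1+C_1S_\beta/\sqrt2\big)\ge S_\beta\log\big(1+C_1/\sqrt2\big)\ge C_1'S_\beta
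\]
for large $C_1$. So there is an example with RIP constant $1/2$ and curvature $\kappa/q$. Multiplying $A$ and $y$ by $q$ preserves the critical points. It gives curvature $\kappa$ and the RIP bounds $q^2/2=1-\gamma$ and $3q^2/2\le1+\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Here $\kappa_0=\sqrt3$ and $S(r)=r/\sqrt{e^{r^2}-1}$. This function is decreasing and satisfies $S\ge\rho$. By Lemma~\ref{lem:ker}(iv), $\mu\le Ce^{-\epsilon^2/16}$. So for large $C_2$, the conditions $\beta\le c_1\ell$ and $\bar\mu\le c_1S_\beta^2$ hold.

The ratio $\Gamma(\beta)/S(\beta)$ increases continuously from $0$ to $\infty$. By Theorems~\ref{th:main} and~\ref{th:converse}, $\beta^*$ lies between the points where it equals $c_1$ and $C_1$. As $\gamma\to0$, both points satisfy $\beta^2e^{-\beta^2}\asymp\gamma$, which gives the expansion. As $\gamma\to1$, both satisfy $\beta^2\asymp1-\gamma\asymp\log(1/\gamma)$. For $\gamma$ in a compact subset of $(0,1)$, both are bounded above and below.
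\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fourier}]
In this proof $\rho$ is Gaussian, and constants may depend on $k$, $d$ and $a$. We have $\ell=2\sqrt{\log m}$ and
\[
\ls\psi(s),\psi(t)\rs=\hat\rho(s-t),\qquad\hat\rho(u)=\frac1m\sum_l\cos\ls\omega_l,u\rs .
\]
Let $f(u)=\hat\rho(u)-\rho(\|u\|)$. Each derivative of $f$ of order at most $d+3$ is centred with variance $O(1/m)$, uniformly in $u$. By the Sobolev embedding, $\mathbb E\|f\|_{\mathcal C^2(B)}^2\le C/m$ on every unit ball $B$. The balls of centres $t_i-t_j$ and radius $2\ell+2$ are covered by $O((\log m)^{d/2})$ unit balls. By Markov's inequality, with probability tending to $1$, the $\mathcal C^2$ norm of $f$ on all of them is at most
\[
\eta_m=(\log m)^d/\sqrt m .
\]
We work on this event. For $i\ne j$ and large $m$, the function $\rho(\|\cdot\|)$ obeys the same bound on the corresponding ball. By Lemma~\ref{lem:ker}(iv), $|E(\nu,\nu')|\le C\eta_m\|\nu\|_h\|\nu'\|_h$ for all local dipoles, and \eqref{eq:cross} and \eqref{eq:self} hold with $\eta,\xi_0,\xi_1\le C\eta_m$.

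(i) Let $\beta=\sqrt{\log m}-1$, and define the $V_j$ with $\beta'=2\beta$. With $x=r^2/2$ we have $F(r)=\sum_{n\ge1}x^n/(n\cdot n!)$, so
\[
\frac{e^x}{1+x}\le\frac{e^x-1}x\le1+F(r)\le e^x .
\]
Let $G_j=1+V_j/3$ and $W=\sum_j\log G_j$. By \eqref{eq:Vbounds}, $G_j\le e^{\Delta_j^2/2}$. So the compact set $K=\{W\le\beta^2/2\}$ contains $\Lambda_\beta$.

On $K$ we have $\prod_jG_j\le e^{\beta^2/2}$ and $1+F(r_j)\le3G_j$. For large $m$ this gives $r_j\le2\beta$, and then
\[
1/S(r_j)\le1/\rho_j\le C\beta^2G_j .
\]
We have $\nabla W=\sum_jw_j\nabla V_j$ with $w_j=1/(3G_j)$. For $i\ne j$,
\[
\frac{w_j}{w_i\rho_iS(r_j)^2}\le C\beta^6G_i^2G_j\le C\beta^6e^{\beta^2}.
\]
Hence $\mathcal E\le C\eta_m\beta^3e^{\beta^2/2}\le C(\log m)^{d+2}e^{-\sqrt{\log m}}$, which tends to $0$. Proposition~\ref{prop:grad} and Lemma~\ref{lem:descent} show that $K$ is a basin.

(ii) Set $b_1=0$. Then $g$ does not depend on $s_1$, and $\nabla_{s_1}g=0$. Minimize $g$ over the other spikes under the constraints $\Delta_i\le1$, and let $M^2=\sum_{i\ge2}\|\pi_i\|_h^2$ at a minimizer. The value of $g$ at the true parameters of these spikes is $a_1^2$, so
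\[
0\ge g-a_1^2\ge M^2/2-C\eta_mM .
\]
Thus $M\le C\eta_m$. By Lemma~\ref{lem:ker}(iii), the minimizer is interior for large $m$. The derivatives of $g$ with respect to these spikes vanish there, whatever $s_1$. For $\|s_1-t_1\|<\ell$, \eqref{eq:cross} gives the last derivative:
\begin{equation}\label{eq:last}
-\frac1{2a_1}\frac{\partial g}{\partial b_1}=\hat\rho(s_1-t_1)+O(\eta_m^2),\qquad\eta_m^2=o(m^{-1/2}).
\end{equation}

Fix a unit vector $\bn$ and an integer $N_0$. Let $u_q=(\sqrt{\log m}+q)\bn$ for $q=1,\dots,N_0$. We have $\sqrt m\,\rho(\|u_q\|)\to0$. By the central limit theorem for bounded triangular arrays, $(\sqrt m\,\hat\rho(u_q))_{q\le N_0}$ converges in law to $(X_q)_{q\le N_0}$, where $(X_q)$ is the centred stationary Gaussian sequence with covariance $\frac12\rho(|q-q'|)$. This covariance tends to $0$, so the sequence is ergodic. For large $N_0$, we then have $\min_{q\le N_0}X_q<-1$ with probability greater than $1-p/2$.

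So for large $m$, with probability at least $1-p$, the quantity \eqref{eq:last} is negative at some $s_1=t_1+u_q$. It is positive at $s_1=t_1$, so it vanishes in between. This gives a critical point with $b_1=0$, at distance at most $\sqrt{\log m}+N_0+|a_1|+\sqrt k$ from $\theta^*$.
\end{proof}

\end{document}
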